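\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\fs}{\mathfrak s}
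\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ft}{\mathfrak t}

\begin{document}

\title{Scissors congruence in pseudo-Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Hilbert's third problem for Minkowski spacetime. A Dehn invariant is constructed for all polytopes in a flat space of indefinite signature, including those with lightlike faces. In dimensions three and four, we prove that two polytopes are equidecomposable under isometries exactly when they have the same volume and the same Dehn invariant. In every dimension $n$, we prove the same criterion for unions of $(n-2)$-fold cylinders, and we determine the range of the invariant in terms of K\"ahler differentials. As an example, the Dehn invariant of a tetrahedron with lightlike facets is a nonzero multiple of the entropy symbol.
\end{abstract}

\thanks{{\it MSC classification}: 52B45, 51B20, 20J06}
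\maketitle

\section{Introduction}

\subsection{Hilbert's third problem in the Euclidean case}

Two polygons of equal area can be cut into pairwise congruent pieces. Hilbert asked in 1900 whether this remains true for polyhedra. Dehn \cite{dehn} showed that it does not, since the sum over the edges
\[
\sum_e \mathrm{length}(e)\otimes \mathrm{angle}(e)\in\R\otimes\R/\pi\Z
\]
is preserved by cutting and reassembling. Sydler \cite{sydler} proved in 1965 that volume and Dehn invariant are the only obstructions. Jessen simplified the proof, described the range of the Dehn invariant \cite{jessen68}, and settled dimension four \cite{jessen72}.

The problem of finding a complete system of invariants makes sense for any group of affine motions \cite{hadwiger,sah}. For the translation group it was solved by Jessen--Thorup \cite{jt} and Sah \cite{sah}, and for lattices of translations by Lev--Liu \cite{levliu}. Dupont \cite{dupont82} expressed the passage from translations to Euclidean motions through the homology of the orthogonal group made discrete. This led to the homological proof of Sydler's theorem by Dupont--Sah \cite{ds}; see also \cite{cath88,dupont01}. The spherical and hyperbolic versions of the problem are tied to algebraic $K$-theory \cite{cz,goncharov}.

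Here we solve the problem for the Poincar\'e group, and for all isometry groups of indefinite signature in dimensions three and four.

\subsection{Overview of the main results}

Let $V=\R^{p,q}$ be $\R^n$ with the standard form $Q$ of signature $(p,q)$, and write $Q(u)=Q(u,u)$. Throughout, $n\geq3$ and $p\geq q\geq1$. A \emph{polytope} is a finite union of $n$-dimensional convex polytopes. Two polytopes are \emph{equidecomposable} if they can be cut into finitely many polytopes that are pairwise congruent under $\OO(V)\ltimes V$. Neither the polytopes nor the pieces are required to be in general position with respect to the light cone.

To our knowledge, no criterion for equidecomposability was known in this setting. Work on scissors congruence for general quadratic forms, such as \cite{cz,goncharov}, is built on non-degenerate subspaces. Degenerate faces are also usually excluded when dihedral angles in Minkowski space are used, as in \cite{alexandrov}.

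There is a reason for this exclusion. In $\R^{1,1}$, a boost maps the sector between a null ray and a nearby ray onto a proper part of itself. Therefore every additive invariant of sectors vanishes on the sectors that contain no null ray, and the hyperbolic angle has no invariant extension to all sectors. We will see that it nevertheless gives rise to an invariant of polytopes.

Let $P$ be a convex polytope. For each facet choose an outer normal, that is, a vector $u\neq0$ such that $Q(u,\cdot)|_P$ is maximal on the facet. We take it \emph{normalized}, meaning $Q(u)\in\{1,-1,0\}$. If $u$ is null, its scale is arbitrary. A \emph{ridge} is a face $F$ of codimension two. It lies in two facets, with normals $u,v$. We say that $F$, and likewise the plane $\Span(u,v)$, has type $+$, $-$ or $h$ if $Q$ is respectively positive definite, negative definite or Lorentzian on this plane. With $c=Q(u,v)$, the angle at $F$ is
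\begin{equation}\label{eq:angle}
\alpha_F=\begin{cases}\arccos(\mp c)&\text{for type }\pm,\\[2pt]
\sgn(c)\log\Big(|c|+\sqrt{c^2-Q(u)Q(v)}\Big)&\text{for type }h.\end{cases}
\end{equation}
The second line depends on the scale of the null normals. Angles of this kind appear in Sorkin's Lorentzian trigonometry \cite{sorkin} and in the gravitational action of regions with null boundary \cite{lmps}.

\begin{Definition}
Put $\cA_\pm=\R\otimes\R/\pi\Z$, $\cA_h=\R\otimes\R$ and $\cA(V)=\cA_+\oplus\cA_-\oplus\cA_h$, where $\cA_-$ is omitted if $q=1$. The \emph{Dehn invariant} of $P$ is
\[
D(P)=\sum_F\vol(F)\otimes\alpha_F\in\cA(V).
\]
The sum runs over the non-degenerate ridges, $\vol(F)$ is the $(n-2)$-volume induced by $Q$, and each term is placed in the summand of its type.
\end{Definition}

\begin{Proposition}\label{prop:invariant}
$D(P)$ is independent of the scales of the null normals. It extends to an additive, isometry invariant function on all polytopes.
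\end{Proposition}

Our main result is the following.

\begin{MainTheorem}[Hilbert's third problem in indefinite signature]\label{thm:main}
Two polytopes in $\R^{2,1}$, $\R^{3,1}$ or $\R^{2,2}$ are equidecomposable if and only if they have the same volume and the same Dehn invariant.
\end{MainTheorem}

Next we describe the values of $D$. Let $\Omega^1_\R$ be the module of K\"ahler differentials of $\R$ over $\Q$, and define $\delta:\cA(V)\to\Omega^1_\R$ by
\[
\delta(t\otimes\alpha)=\begin{cases}\pm t\,(\cos\alpha\;d\sin\alpha-\sin\alpha\;d\cos\alpha)&\text{on }\cA_\pm,\\ t\,e^{-\alpha}\,de^{\alpha}&\text{on }\cA_h.\end{cases}
\]
Let $\cP(V)$ denote the scissors congruence group of $V$ (see Section \ref{sec:background}).

\begin{MainTheorem}[Structure of the scissors congruence group]\label{thm:sequence}
In every dimension, the image of $D:\cP(V)\to\cA(V)$ is the kernel of $\delta$. For $n\leq4$ the sequence
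\[
0\longrightarrow\R\longrightarrow\cP(V)\overset{D}{\longrightarrow}\cA(V)\overset{\delta}{\longrightarrow}\Omega^1_\R\longrightarrow0
\]
is exact, where $t>0$ is sent to the class of a box of volume $t$.
\end{MainTheorem}

A \emph{$k$-fold cylinder} is a Minkowski sum of $k$ convex polytopes of positive dimension that lie in complementary subspaces.

\begin{MainTheorem}[Cylinders in arbitrary dimension]\label{thm:cylinders}
For every $n\geq3$, two non-overlapping unions of $(n-2)$-fold cylinders in $\R^{p,q}$ are equidecomposable if and only if they have the same volume and the same Dehn invariant.
\end{MainTheorem}

For arbitrary polytopes in dimension $n\geq5$, one has to consider faces of higher codimension as well, already in Euclidean space. We do not treat that case.

As in Dupont's work \cite{dupont82}, the proofs start from Hadwiger invariants and pass to group homology. In Euclidean space, the contribution of a facet direction is removed by the reflection in that hyperplane. A null hyperplane has no such reflection. The key step is Proposition \ref{prop:acyclic}, which shows that its contribution vanishes all the same, provided the ridges of each facet are kept together and subjected to Minkowski's closing relation. The same relation cancels the scale dependence in \eqref{eq:angle}.

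\subsection{Plan of the paper}
Section \ref{sec:background} collects the results that we quote. In Section \ref{sec:adjoint} we compute the low-degree homology of the adjoint representation. In Section \ref{sec:flags} we encode the ridges of a polytope by flags, and in Section \ref{sec:dehn} we construct the Dehn invariant from these data. Its kernel and image are determined in Section \ref{sec:complete}. Section \ref{sec:proofs} contains the proofs of the main theorems and an example.

\section{Background. Scissors congruence and group homology}\label{sec:background}

\subsection{Scissors congruence groups}
Unadorned tensor products are over $\Z$. The group $\cP(V)$ is generated by symbols $[P]$, one for each polytope. The relations are $[P\cup P']=[P]+[P']$ when the interiors are disjoint, and $[gP]=[P]$ for each isometry $g$. Allowing only translations, we get a group $\cP_T(V)$. Thus $\cP(V)$ is the group of coinvariants $\cP_T(V)_G$, where $G=\OO(V)$.

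The next lemma is Zylev's cancellation theorem, see \cite[Chapter 1]{sah}. We recall the argument to make clear that it applies to a non-compact $G$.

\begin{Lemma}\label{lem:zylev}
If $[P]=[P']$ in $\cP(V)$, then $P$ and $P'$ are equidecomposable.
\end{Lemma}

\begin{proof}
The group $\cP(V)$ is the group completion of the monoid of equidecomposability classes. So there is a piecewise isometry $\phi:P\sqcup R\to P'\sqcup R$ for some $R$. Cancelling one piece of $R$ at a time, we may assume $2\vol(R)<\vol(P')$. Then $P'\setminus\phi(R)$ has larger volume than $R$. Using a fine grid, we find in it a polytope $S$ that is equidecomposable with $R$ by translations. Composing $\phi$ with the exchange of $R$ and $S$, we achieve $\phi(R)\subset P'$. Composing with the exchange of $\phi(R)$ and $R$, we achieve $\phi(R)=R$, and hence $\phi(P)=P'$.
\end{proof}

\subsection{Hadwiger invariants}
Here $V$ is any real vector space of dimension $n$ with a Lebesgue measure $dx$. Let $u_1,\dots,u_r\in V^*$ be independent, with $0\leq r<n$. For a convex polytope $P$, let $P^{u_1,\dots,u_r}$ be the face obtained by maximizing first $u_1$, then $u_2$, and so on. The \emph{Hadwiger invariant} is
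\[
H_{u_1,\dots,u_r}(P)=\sum_{\epsilon\in\{\pm1\}^r}\epsilon_1\cdots\epsilon_r\,\big|P^{\epsilon_1u_1,\dots,\epsilon_ru_r}\big|,
\]
where $|\cdot|$ is the $(n-r)$-dimensional measure $dx/du_1\cdots du_r$. It defines a homomorphism $\cP_T(V)\to\R$ that is homogeneous of degree $n-r$.

\begin{Theorem}[Jessen--Thorup \cite{jt}, Sah \cite{sah}]\label{thm:jt}
The group $\cP_T(V)$ is a $\Q$-vector space, and $\cP_T(V)=\bigoplus_{j=1}^n\cP_j$, where dilation by a rational $\lambda>0$ acts on $\cP_j$ by $\lambda^j$. The class of a $k$-fold cylinder lies in $\bigoplus_{j\geq k}\cP_j$. An element of $\cP_T(V)$ is zero if all its Hadwiger invariants vanish.
\end{Theorem}

In particular, volume identifies $\cP_n$ with $\R$. Replacing $P$ by $-P$ multiplies $H_{u_1,\dots,u_r}$ by $(-1)^r$, so $-\mathrm{Id}$ acts on $\cP_j$ by $(-1)^{n-j}$. For $V=\R^{p,q}$ this gives
\begin{equation}\label{eq:weights}
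\cP(V)=\R\oplus(\cP_{n-2})_G\oplus(\cP_{n-4})_G\oplus\cdots,
\end{equation}
and for $n\leq4$ only the first two summands are present.

\subsection{Homology of groups}
All groups are discrete and all modules are $\Q$-vector spaces. We use Shapiro's lemma, the K\"unneth formula and the standard spectral sequences as in \cite{brown}. Our convention for $1$-chains is $\partial([g]\otimes m)=gm-m$. A function $c(g,m)$ that is additive in $m$ and satisfies
\begin{equation}\label{eq:cocycle}
c(gg',m)=c(g,g'm)+c(g',m)
\end{equation}
defines a homomorphism on $H_1$, by $[g]\otimes m\mapsto c(g,m)$.

\begin{Lemma}\label{lem:center}
Let $A$ be a $\Gamma$-module and $N\subset\Gamma$ a normal subgroup. Suppose that $a\in\Gamma$ is central modulo $N$ and that $a-1$ is invertible on each $H_i(N,A)$. Then $H_*(\Gamma,A)=0$.
\end{Lemma}

\begin{proof}
Multiplication of the coefficients by a central element induces the identity in homology. Hence $H_*(\Gamma/N,H_i(N,A))=0$ for all $i$, and the Hochschild--Serre spectral sequence vanishes.
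\end{proof}

We will often meet the following situation. The group $N$ is a $\Q$-vector space that acts trivially on $A$, and $a$ acts on $N$ and $A$ by rational scalars $\lambda$ and $\mu$. Then
\begin{equation}\label{eq:scalar}
a\ \text{ acts on }\ H_i(N,A)=\Lambda^i_\Q N\otimes A\ \text{ by }\ \lambda^i\mu.
\end{equation}

\section{Homology of the adjoint representation}\label{sec:adjoint}

Let $k$ be a field of characteristic zero. Consider a matrix group over $k$ acting by conjugation on a space of matrices. The Maurer--Cartan expression
\[
\mc(g,X)=\tfrac12\tr(Xg^{-1}dg)\in\Omega^1_k
\]
satisfies \eqref{eq:cocycle}. For traceless $X$, it depends on $g$ only up to scalars.

\subsection{The group $\PGL_2$}
The next result goes back to Cathelineau \cite{cath88}; see \cite{ds} for the compact form. We give a proof of the version that we need.

\begin{Proposition}\label{prop:pgl}
Let $\Gamma=\PGL_2(k)$ and $\fs=\mathfrak{sl}_2(k)$. Then $H_2(\Gamma,\fs)=0$, and $\mc:H_1(\Gamma,\fs)\to\Omega^1_k$ is an isomorphism.
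\end{Proposition}

Let $B=T\ltimes N$ be the upper triangular subgroup, with $T=\{\diag(t,1)\}\cong k^\times$ and $N\cong k$. Let $\fb$, $\ft$ and $\fu$ be the Lie algebras of $B$, $T$ and $N$.

\begin{Lemma}\label{lem:borel}
The map $H_2(T,\ft)\to H_2(B,\fs)$ is onto, and $\mc:H_1(B,\fs)\to\Omega^1_k$ is an isomorphism.
\end{Lemma}

\begin{proof}
Take $a=\diag(2,1)$. By Lemma \ref{lem:center} and \eqref{eq:scalar} we have $H_*(B,\fu)=0$, so $\fs$ may be replaced by $\fs/\fu$. In the same way, $H_*(B,A)=H_*(T,A)$ whenever $N$ and $a$ act trivially on $A$.

Write $\fs/\fu=k\oplus k$, the first summand being $\ft$. Then $x\in N$ acts by $(c,y)\mapsto(c+xy,y)$, and $t\in T$ acts by $(c,y)\mapsto(c,t^{-1}y)$. Define a $B$-module $\tilde\fs=(k\otimes k)\oplus k$ by
\[
x\cdot(m,y)=(m+x\otimes y,\,y),\qquad t\cdot(m,y)=\big((t\otimes t^{-1})m,\,t^{-1}y\big).
\]
Multiplication $\mu:k\otimes k\to k$ gives a map from the first to the second of the extensions
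\[
0\to k\otimes k\to\tilde\fs\to\fs/\fb\to0,\qquad 0\to k\to\fs/\fu\to\fs/\fb\to0.
\]
By \eqref{eq:scalar}, $a$ acts on $H_i(N,k\otimes k)$ by $2^i$ and on $H_i(N,\fs/\fb)$ by $2^{i-1}$. The connecting map $H_1(N,\fs/\fb)\to H_0(N,k\otimes k)$ is bijective by construction. Hence $a-1$ is invertible on $H_*(N,\tilde\fs)$, and $H_*(B,\tilde\fs)=0$. It follows that $H_{i+1}(B,\fs/\fb)\cong H_i(T,k\otimes k)$. The long exact sequence of the second extension now reads
\begin{multline}\label{eq:les}
H_i(T,k\otimes k)\overset{\mu_i}{\longrightarrow}H_i(T,k)\longrightarrow H_i(B,\fs)\\
\longrightarrow H_{i-1}(T,k\otimes k)\overset{\mu_{i-1}}{\longrightarrow}H_{i-1}(T,k).
\end{multline}

The map $\mu_0:k\otimes_kk\to k$ is bijective. To study $\mu_1$, let $R=k[T]$ be the group algebra, with augmentation ideal $I$. Regard $k\otimes k$ as a $k$-algebra through the second factor. The homomorphism $R\to k\otimes k$, $[t]\mapsto t\otimes t^{-1}$, is onto, and its kernel $J$ lies in $I$. Since $H_1(T,\cdot)=\mathrm{Tor}_1^R(k,\cdot)$, the map $\mu_1$ is the natural map $J/IJ\to I/I^2$.

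A field of characteristic zero is formally smooth over $\Q$, so $R/J=k\otimes k$ is formally smooth over $k$. Therefore the conormal sequence
\[
0\to J/J^2\to\Omega^1_{R/k}\otimes_RR/J\to\Omega^1_k\otimes k\to0
\]
is split exact \cite[Theorems 25.2 and 26.9]{matsumura}. Tensoring with $R/I$ gives the exact sequence
\[
0\to J/IJ\to I/I^2\to\Omega^1_k\to0,\qquad [t]-1\mapsto dt/t.
\]
Thus $\mu_1$ is injective with cokernel $\Omega^1_k$. Both claims follow from \eqref{eq:les}, because $\mc(\diag(t,1),\diag(c,-c))=\frac c2\,dt/t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pgl}]
Let $C_*$ be the rational oriented chain complex of the full simplex with vertex set $\mathbb P^1(k)$. It resolves $\Q$, so there is a spectral sequence $E^1_{r,i}=H_i(\Gamma,C_r\otimes\fs)\Rightarrow H_{r+i}(\Gamma,\fs)$. The group $\Gamma$ is transitive on vertices, edges and triangles, with stabilizers $B$, $T\rtimes\Z/2$ and $S_3$. In particular $E^1_{0,i}=H_i(B,\fs)$.

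By Lemma \ref{lem:center}, $H_i(T,\fs)=H_i(T,\ft)=\Lambda^iT\otimes\ft$. The involution exchanging $0$ and $\infty$ acts on this space by $(-1)^{i+1}$, and it reverses the edge. Hence
\[
E^1_{1,0}=\ft,\qquad E^1_{1,1}=0,\qquad E^1_{1,2}=H_2(T,\ft).
\]
The differential $E^1_{1,2}\to E^1_{0,2}$ is $\pm2$ times the natural map, so it is onto by Lemma \ref{lem:borel}.

The vertices $0,1,\infty$ are permuted cyclically by $z\mapsto1/(1-z)$. The fixed vectors of this element in $\fs$ are the multiples of $X=\left(\begin{smallmatrix}1&-2\\2&-1\end{smallmatrix}\right)$. So $E^1_{2,0}$ is spanned over $k$ by $[0,1,\infty]\otimes X$. The boundary of this element is equivalent to $3\,[\infty,0]\otimes X$, which is nonzero in $E^1_{1,0}$ since $X$ has nonzero diagonal part. Thus $E^1_{2,0}\to E^1_{1,0}$ is bijective.

Nothing survives in total degree two, and exactly $H_1(B,\fs)$ survives in total degree one. Lemma \ref{lem:borel} completes the proof.
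\end{proof}

\subsection{Orthogonal groups}
We identify $\Lambda^2V$ with the Lie algebra of $G=\OO(V)$ by $(u\wedge v)(x)=Q(u,x)v-Q(v,x)u$. The map $\mc$ is computed in a rational basis of $V$.

\begin{Corollary}\label{cor:adjoint}
If $n\leq4$, then $H_2(G,\Lambda^2V)=0$, and $\mc:H_1(G,\Lambda^2V)\to\Omega^1_\R$ is an isomorphism.
\end{Corollary}

\begin{proof}
We use the usual matrix models, which are isometric to $\R^{p,q}$ over $\Q$. In each of them $Q$ is $\pm\det$.

For $\R^{2,1}$, take the traceless real $2\times2$ matrices. Then $G=\PGL_2(\R)\times\{\pm1\}$ and $\Lambda^2V=\mathfrak{sl}_2(\R)$. The map $\mc$ is four times that of Proposition \ref{prop:pgl}.

For $\R^{3,1}$, take the Hermitian $2\times2$ matrices. Then $G=(\PGL_2(\C)\rtimes\Z/2)\times\{\pm1\}$, where $\Z/2$ acts by complex conjugation, and $\Lambda^2V=\mathfrak{sl}_2(\C)$. So $H_2=0$, and $H_1$ is the space of coinvariants of conjugation on $\Omega^1_\C=\Omega^1_\R\otimes_\R\C$. On it, $\mc$ is four times the real part.

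For $\R^{2,2}$, take all real $2\times2$ matrices. Modulo $\pm1$, the identity component of $G$ is $\Gamma_0\times\Gamma_0$ with $\Gamma_0=\PSL_2(\R)$, and $\Lambda^2V=\fs\oplus\fs$ with $\fs=\mathfrak{sl}_2(\R)$. Since $H_0(\Gamma_0,\fs)=0$ and $H_1(\Gamma_0,\Q)=0$, the K\"unneth formula gives
\[
H_i(\Gamma_0\times\Gamma_0,\fs\oplus\fs)=H_i(\Gamma_0,\fs)\oplus H_i(\Gamma_0,\fs),\qquad i\leq2.
\]
The group of components is generated by the adjugate map, which swaps the two summands, and by conjugation with $\diag(1,-1)$. Taking coinvariants, we get $H_i(G,\Lambda^2V)=H_i(\PGL_2(\R),\fs)$ for $i\leq2$. The map $\mc$ is twice that of Proposition \ref{prop:pgl}.
\end{proof}

\section{Ridges and flags}\label{sec:flags}

No quadratic form is used in this section.

\subsection{An exact sequence}
Let $U$ be a finite-dimensional real vector space. Lines in $U$ are denoted by $\ell$ and planes by $E$. Put
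\[
M_\ell=\Ker\Big(\bigoplus_{E\supset\ell}\Lambda^2E\to\Lambda^2U\Big),\qquad M=\bigoplus_\ell M_\ell,\qquad W=\bigoplus_E\Lambda^2E.
\]
An element $m\in M$ has components $m_\ell\in M_\ell$ and $m_{\ell,E}\in\Lambda^2E$. Define $\overline m\in W$ by $\overline m_E=\sum_{\ell\subset E}m_{\ell,E}$, and set
\[
Z=Z(U)=\{m\in M:\overline m=0\}.
\]
For a subspace $U'\subset U$ we have $Z(U')\subset Z(U)$.

\begin{Lemma}\label{lem:exact}
The sequence $0\to Z\to M\to W\to\Lambda^2U\to0$ is exact.
\end{Lemma}

\begin{proof}
Only exactness at $W$ requires an argument. Let $\langle u,v\rangle\in W/\overline M$ be the class of $u\wedge v$, placed at the plane $\Span(u,v)$, and let it be zero if $u,v$ are dependent. These symbols generate $W/\overline M$. They are alternating and homogeneous. They are additive in $v$, because the three terms $u\wedge v$, $u\wedge v'$ and $-u\wedge(v+v')$ form an element of $M_{\R u}$. Hence $u\wedge v\mapsto\langle u,v\rangle$ is inverse to the map $W/\overline M\to\Lambda^2U$.
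\end{proof}

\subsection{The flag data of a polytope}
Now let $U=V^*$ with $\dim V=n\geq3$. For a polytope $P$, define $h(P)$ by
\[
h(P)_{\ell,E}=H_{u,v}(P)\,u\wedge v,\qquad\text{where }\ell=\R u,\ E=\Span(u,v).
\]
This does not depend on the choice of $u$ and $v$. If $P$ is convex, a ridge $F$ with outer normals $u,v$ contributes
\begin{equation}\label{eq:ridge}
|F|\,u\wedge v\ \text{ at }(\R u,E),\qquad |F|\,v\wedge u\ \text{ at }(\R v,E),
\end{equation}
where $|F|$ is taken with respect to $dx/du\,dv$.

Fix a facet with normal $u$. Minkowski's closing relation for this facet says that the sum of $|F|\,v$ over its ridges vanishes on $\Ker u$. So the contribution of each facet lies in $M_{\R u}$. By \eqref{eq:ridge}, $h(P)\in Z$.

Choose a hyperplane $K\subset V^*$ and a line $\ell_0\not\subset K$. We call a line $\ell$ \emph{free} if $\ell\not\subset K$ and $\ell\neq\ell_0$. Let $e\in V$ span the annihilator of $K$, and let $u_0\in\ell_0$ satisfy $u_0(e)=1$.

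\begin{Lemma}\label{lem:eliminate}\mbox{}\\
\emph{i)} Let $\ell$ be free and $m\in M_\ell$. There is a convex polytope $P$ such that $h(P)_\ell=m$, and $h(P)_{\ell'}=0$ for all other free lines $\ell'$.\\
\emph{ii)} If $z\in Z$ and $z_\ell=0$ for all free $\ell$, then $z\in Z(K)$.
\end{Lemma}

\begin{proof}
i) Let $u\in\ell$ satisfy $u(e)=1$, and write $m_E=u\wedge v_E$. The restrictions of the $v_E$ to $\Ker u$ sum to zero. Adjoin pairs of opposite covectors so that the family spans $(\Ker u)^*$, and add up those that point in the same direction. By Minkowski's existence theorem \cite[Section 8.2]{schneider}, the resulting covectors are the area-weighted outer normals of a convex polytope $R\subset\Ker u$.

Translate $R$ along $e$ into the half-space $u_0>0$. Let $P$ be the union of the segments parallel to $e$ that join $R$ to $\Ker u_0$. Then $R$ is a facet of $P$ with outer normal $u$, and it contributes $m$. The normals of the other facets lie in $\ell_0$ or in $K$.

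ii) Let $E\not\subset K$ and $\ell=E\cap K$. If $\ell_0\not\subset E$, then $\ell$ is the only line in $E$ that is not free, so $\overline z_E=0$ gives $z_{\ell,E}=0$. Now let $E=\ell+\ell_0$. By the first case, all terms of the relation $\sum_{E'}z_{\ell,E'}=0$ other than $z_{\ell,E}$ lie in $\Lambda^2K$. Hence $z_{\ell,E}=0$, and then $z_{\ell_0,E}=0$.
\end{proof}

\begin{Proposition}\label{prop:h}
The map $h$ vanishes on $\cP_j$ for $j\neq n-2$, and $h:\cP_{n-2}\to Z(V^*)$ is an isomorphism. It commutes with volume-preserving linear maps.
\end{Proposition}

This is a case of the known description of the relations between Hadwiger invariants \cite{dupont82}. We include the short argument.

\begin{proof}
Equivariance is clear. The vanishing and the injectivity follow from Theorem \ref{thm:jt}, since $h$ consists of all Hadwiger invariants of degree $n-2$.

By Lemma \ref{lem:eliminate}, $Z(V^*)$ is spanned by $Z(K)$ and the image of $h$. If $n=3$, then $Z(K)=0$. If $n>3$, identify $K$ with the dual of $\Ker u_0$. For a polytope $P'\subset\Ker u_0$ we have
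\begin{equation}\label{eq:prism}
h(P'+[0,e])=h(P')\in Z(K),
\end{equation}
because the ridges in the top and bottom facets cancel. Surjectivity follows by induction.
\end{proof}

\section{Construction of the Dehn invariant}\label{sec:dehn}

We return to $V=\R^{p,q}$ and identify $V^*$ with $V$ by means of $Q$. Thus $M$, $W$ and $Z$ are $G$-modules.

\subsection{Positions in a plane}
For each non-degenerate plane $E$, choose a basis $e_1,e_2$ in which $Q|_E$ is $\pm(x_1^2+x_2^2)$ or $x_1x_2$. We define a unit bivector $\omega_E$, and the \emph{position} $\rho_E(u)$ of a normalized vector $u=u_1e_1+u_2e_2$.

If $E$ is definite, then $\omega_E=e_1\wedge e_2$, and $\rho_E(u)\in\R/\pi\Z$ is the polar angle. If $E$ is Lorentzian, then $\omega_E=2e_1\wedge e_2$ and
\[
\rho_E(u)=\begin{cases}\log|u_1|&\text{if }u_1\neq0,\\-\log|u_2|&\text{if }u_2\neq0.\end{cases}
\]
The two formulas agree when both apply, since then $|u_1u_2|=1$. In all cases $\rho_E(-u)=\rho_E(u)$.

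Choose a normalized vector $u_\ell$ on each line $\ell$. For $m\in M$, write $m_{\ell,E}=t_{\ell,E}\,\omega_E$ whenever $E$ is non-degenerate. Put
\[
\Phi(m)=\sum_{\ell\subset E,\ E\text{ non-degenerate}}t_{\ell,E}\otimes\rho_E(u_\ell)\in\cA(V),
\]
each term being placed according to the type of $E$.

\subsection{Null normals}
For a null line $\ell=\R u$, consider the linear form
\begin{equation}\label{eq:tau}
\tau_\ell:\ell\wedge V\to\R,\qquad\tau_\ell(u\wedge v)=Q(u,v).
\end{equation}
It is well defined because $Q(u)=0$, and it does not depend on the choice of $u$. Its kernel is $\ell\wedge\ell^\perp$. A plane $E\supset\ell$ is degenerate if $E\subset\ell^\perp$, and Lorentzian otherwise.

\begin{Lemma}\label{lem:scale}
The map $\Phi:M\to\cA(V)$ does not depend on the vectors $u_\ell$.
\end{Lemma}

\begin{proof}
Let $\ell$ be null and $\lambda>0$. In a Lorentzian plane $E\supset\ell$, we have $\tau_\ell(\omega_E)=1$ if $\ell=\R e_1$, and $\tau_\ell(\omega_E)=-1$ if $\ell=\R e_2$. In both cases
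\[
\rho_E(\lambda u_\ell)=\rho_E(u_\ell)+\tau_\ell(\omega_E)\log\lambda.
\]
The form $\tau_\ell$ vanishes on $\Lambda^2E$ for degenerate $E$. So replacing $u_\ell$ by $\lambda u_\ell$ changes $\Phi(m)$ by
\[
\tau_\ell\Big(\sum_{E\supset\ell}m_{\ell,E}\Big)\otimes\log\lambda=0.\qedhere
\]
\end{proof}

For $g\in G$ and a non-degenerate plane $E$, there are $\epsilon=\pm1$ and a constant $b$ such that $g\omega_E=\epsilon\,\omega_{gE}$ and $\rho_{gE}(gu)=\epsilon\rho_E(u)+b$. Define $c:G\times W\to\cA(V)$ by
\[
c(g,t\,\omega_E)=\epsilon t\otimes b,
\]
and by zero on degenerate planes. Composing two maps of the form $\rho\mapsto\epsilon\rho+b$ shows that $c$ satisfies \eqref{eq:cocycle}. By Lemma \ref{lem:scale}, we may compute $\Phi(gm)$ using the vectors $gu_\ell$. This gives
\begin{equation}\label{eq:anomaly}
\Phi(gm)-\Phi(m)=c(g,\overline m),\qquad g\in G,\ m\in M.
\end{equation}
In particular $\Phi$ is $G$-invariant on $Z$.

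\begin{proof}[Proof of Proposition \ref{prop:invariant}]
It suffices to show that
\begin{equation}\label{eq:DPhi}
D(P)=\Phi(h(P))
\end{equation}
for convex $P$. The contribution of each facet to $h(P)$ lies in $M$. By Lemma \ref{lem:scale}, we may evaluate $\Phi$ on it using the normal chosen for that facet.

Let $F$ be a non-degenerate ridge with normals $u,v$, and let $E=\Span(u,v)$. Then $|F|\,u\wedge v=\epsilon\vol(F)\,\omega_E$, where $\epsilon$ is the orientation of $(u,v)$ relative to $(e_1,e_2)$. By \eqref{eq:ridge}, the ridge contributes
\[
\vol(F)\otimes\epsilon\big(\rho_E(u)-\rho_E(v)\big),
\]
an expression symmetric in $u$ and $v$. We check that the second factor is $\alpha_F$.

For type $\pm$, it equals $-\arccos(\pm Q(u,v))$, which is $\alpha_F$ modulo $\pi$.

For type $h$, put $x=u_1v_2$ and $y=u_2v_1$. Then $x+y=2Q(u,v)$, $xy=Q(u)Q(v)$ and $\epsilon=\sgn(x-y)\neq0$. By symmetry we may assume $|x|\geq|y|$. Then
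\[
\rho_E(u)-\rho_E(v)=\log|x|,\qquad|x|=|Q(u,v)|+\sqrt{Q(u,v)^2-Q(u)Q(v)}.
\]
If $|x|>|y|$, then $\epsilon=\sgn x=\sgn Q(u,v)$, and we obtain \eqref{eq:angle}. Otherwise $x=-y=\pm1$, and both sides vanish.
\end{proof}

\section{Kernel and image of the Dehn invariant}\label{sec:complete}

\begin{Theorem}\label{thm:core}
For every $n\geq3$, the sequence
\[
0\longrightarrow Z_G\overset{\Phi}{\longrightarrow}\cA(V)\overset{\delta}{\longrightarrow}\Omega^1_\R\longrightarrow0
\]
is exact.
\end{Theorem}

\subsection{Acyclicity of the facet data}
We first fix notation for a null line $\ell=\R u$. Choose a null vector $u'$ with $Q(u,u')=1$, and put $V_0=\Span(u,u')^\perp$. The stabilizer of $\ell$ is $G_\ell=(\R^\times\times\OO(V_0))\ltimes N$. Here $N\cong V_0$ consists of the null rotations
\[
u\mapsto u,\qquad y\mapsto y-Q(x,y)u\quad(y\in V_0),\qquad u'\mapsto u'+x-\tfrac12Q(x)u,
\]
with $x\in V_0$. Let $a$ be the boost $u\mapsto2u$, $u'\mapsto u'/2$ that fixes $V_0$. It is central modulo $N$, and conjugation by $a$ multiplies $N$ by $2$.

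\begin{Proposition}\label{prop:acyclic}
$H_*(G,M)=0$.
\end{Proposition}

\begin{proof}
By Shapiro's lemma, we must show that $H_*(G_\ell,M_\ell)=0$ for each line $\ell$ with stabilizer $G_\ell$. If $\ell$ is not null, the reflection in $\ell^\perp$ is central in $G_\ell$ and acts on $M_\ell$ by $-1$. Lemma \ref{lem:center} applies, with the trivial normal subgroup.

Let $\ell$ be null. Separating degenerate from Lorentzian planes, put
\[
M^0=\Ker\Big(\bigoplus_{\ell\subset E\subset\ell^\perp}\Lambda^2E\to\ell\wedge\ell^\perp\Big),\qquad
M^1=\Ker\Big(\bigoplus_{\ell\subset E\not\subset\ell^\perp}\Lambda^2E\overset{\tau_\ell}{\longrightarrow}\R\Big).
\]
The first of these two maps is onto $\ell\wedge\ell^\perp=\Ker\tau_\ell$. Hence there is an exact sequence of $G_\ell$-modules
\[
0\to M^0\to M_\ell\to M^1\to0.
\]

The group $N$ acts trivially on $M^0$, and $a$ acts on it by $2$. By \eqref{eq:scalar}, $a$ acts on $H_i(N,M^0)$ by $2^{i+1}$.

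The Lorentzian planes through $\ell$ are the planes $\Span(u,u'+x)$ with $x\in V_0$, and $N$ permutes them simply transitively. For each of them, the $G_\ell$-invariant form $\tau_\ell$ identifies $\Lambda^2E$ with $\R$. So $M^1$ is the kernel of the augmentation $\R[N]\to\R$. It follows that $H_i(N,M^1)\cong H_{i+1}(N,\R)$ for all $i\geq0$, compatibly with $a$. Thus $a$ acts on this group by $2^{i+1}$ as well.

By Lemma \ref{lem:center}, both $M^0$ and $M^1$ have vanishing $G_\ell$-homology, and so does $M_\ell$.
\end{proof}

\subsection{Dimensions three and four}
Let $\iota:H_1(G,W)\to H_1(G,\Lambda^2V)$ be the natural map.

\begin{Lemma}\label{lem:W}
Let $n\leq4$. Then $c:H_1(G,W)\to\cA(V)$ is an isomorphism, and $\mc\circ\,\iota=-\delta\circ c$.
\end{Lemma}

\begin{proof}
By Witt's theorem and Shapiro's lemma, $H_1(G,W)$ is the direct sum of the groups $H_1(G_E,\Lambda^2E)$, with one plane $E$ of each isometry type.

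Suppose that $E$ has a one-dimensional radical $\ell$. Then $G_E$ is a subgroup of $G_\ell$ that contains $N$ and $a$. The element $a$ acts on $H_i(N,\Lambda^2E)$ by $2^{i+1}$, so the summand vanishes by Lemma \ref{lem:center}.

Suppose that $E$ is totally null, so that $V=\R^{2,2}$. Then $G_E=\mathrm{GL}(E)\ltimes N'$, where $N'\cong\Lambda^2E$ acts trivially on $E$. The scalar $2\in\mathrm{GL}(E)$ acts on $H_i(N',\Lambda^2E)$ by $4^{i+1}$, so this summand vanishes too.

For non-degenerate $E$ we have $G_E=\OO(E)\times\OO(E^\perp)$ and $H_0(\OO(E),\Lambda^2E)=0$. A reflection of $E$ acts by $-1$ both on $\Lambda^2E$ and on the abelian group $\SO(E)$. Therefore
\[
H_1(G_E,\Lambda^2E)=H_1(\OO(E),\Lambda^2E)=\SO(E)\otimes\Lambda^2E.
\]
Let $g_b\in\SO(E)$ be the rotation or boost that adds $b$ to $\rho_E$. Then $c(g_b,t\omega_E)=t\otimes b$. Since torsion dies in the tensor product, $c$ maps this summand isomorphically onto $\cA_+$, $\cA_-$ or $\cA_h$.

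For the last claim we may take $E$ to be a coordinate plane. Write $g_b=\exp(bJ)$. In type $\pm$ we have $\omega_E=\pm J$, $\tr J^2=-2$ and $g_b^{-1}dg_b=J\,(\cos b\;d\sin b-\sin b\;d\cos b)$. In type $h$ we have $\omega_E=-J$, $\tr J^2=2$ and $g_b^{-1}dg_b=J\,e^{-b}de^b$. In each case $\mc(g_b,t\omega_E)=-\delta(t\otimes b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core} for $n\leq4$]
By Lemma \ref{lem:exact}, there are short exact sequences
\[
0\to Z\to M\to\overline M\to0,\qquad0\to\overline M\to W\to\Lambda^2V\to0.
\]
The first one and Proposition \ref{prop:acyclic} show that $H_0(G,\overline M)=0$, and that the connecting map $H_1(G,\overline M)\to Z_G$ is bijective. The second one and the vanishing of $H_2(G,\Lambda^2V)$ then give an exact sequence
\[
0\longrightarrow Z_G\overset{j}{\longrightarrow}H_1(G,W)\overset{\iota}{\longrightarrow}H_1(G,\Lambda^2V)\longrightarrow0.
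\]
To compute $j$, write $z\in Z$ as $z=\sum_k(g_km_k-m_k)$ with $m_k\in M$. Then $j(z)$ is the class of $\sum_k[g_k]\otimes\overline m_k$. By \eqref{eq:anomaly},
\[
\Phi(z)=\sum_kc(g_k,\overline m_k)=c(j(z)).
\]
The theorem now follows from Lemma \ref{lem:W} and Corollary \ref{cor:adjoint}.
\end{proof}

\subsection{Higher dimensions}

\begin{Lemma}\label{lem:four}
Let $V$ be a non-degenerate quadratic space of dimension $n\geq4$ and any signature. Then $Z(V)$ is spanned by the subspaces $Z(U)$, where $U\subset V$ is non-degenerate of dimension four.
\end{Lemma}

\begin{proof}
We use induction on $n$. Let $n\geq5$ and $z\in Z(V)$. For each line $\ell=\R u$ with $z_\ell\neq0$, list the nonzero components of $z_\ell$ as $u\wedge v_1,\dots,u\wedge v_r$, at the planes $E_k=\Span(u,v_k)$. Given $w\in V$, put $w_k=w+v_1+\dots+v_k$. The three terms
\[
u\wedge w_{k-1},\qquad u\wedge v_k,\qquad-u\wedge w_k,
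\]
each placed at the plane that it spans, form an element $m_k\in M_\ell$. Since $w_r\equiv w_0$ modulo $\ell$, we have $z_\ell=\sum_km_k$.

Every plane lies in a non-degenerate subspace of dimension four. Hence, for a Zariski generic pair $(w,u_0)\in V^2$, the finitely many spaces $U_k=E_k+\R w_k+\R u_0$ obtained from all the lines $\ell$ are non-degenerate of dimension four. Put $\ell_0=\R u_0$, and choose a non-degenerate hyperplane $K\not\supset\ell_0$.

For each free $\ell$, apply Lemma \ref{lem:eliminate} i) to $m_k$ inside $U_k$, with the hyperplane $K\cap U_k$ and the line $\ell_0$. Subtract the resulting elements of the spaces $Z(U_k)$ from $z$. The remainder vanishes at all free lines, so it lies in $Z(K)$ by Lemma \ref{lem:eliminate} ii). The induction hypothesis applies to $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core} for $n\geq5$]
Let $Z_{r,s}\subset Z_G$ be the image of $Z(U)$ for a subspace $U$ of signature $(r,s)$, and let it be zero if there is no such subspace. By Witt's theorem it does not depend on $U$. By Lemma \ref{lem:four}, the groups $Z_{r,s}$ with $r+s=4$ span $Z_G$.

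The scissors congruence group of Euclidean four-space is generated by right prisms over three-dimensional polytopes \cite{jessen72}. By Proposition \ref{prop:h} and \eqref{eq:prism}, this gives $Z_{4,0}\subset Z_{3,0}$. Since $q\geq1$, we have $Z_{3,0}\subset Z_{3,1}$. The case $n\leq4$ of the theorem gives $Z_{3,1}\subset Z_{2,1}$, because $\cA(\R^{3,1})=\cA(\R^{2,1})$. Replacing $Q$ by $-Q$, we find in the same way that $Z_{0,4}\subset Z_{1,3}\subset Z_{1,2}$.

So $Z_G=Z_{2,1}$ if $q=1$, and $Z_G=Z_{2,2}$ if $q\geq2$. For the corresponding subspace $U$, the map $Z(U)_{\OO(U)}\to Z_G$ is onto and commutes with $\Phi$, and $\cA(U)=\cA(V)$. Exactness for $V$ therefore follows from exactness for $U$.
\end{proof}

\section{Equidecomposability}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:sequence} and \ref{thm:cylinders}]
Consider the decomposition \eqref{eq:weights}. Volume is the projection to the first summand, and this summand contains the classes of boxes. By Proposition \ref{prop:h}, \eqref{eq:DPhi} and Theorem \ref{thm:core}, $D$ maps the second summand isomorphically onto $\Ker\delta$ and vanishes on the others. Moreover $\delta$ is onto. This proves Theorem \ref{thm:sequence}.

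It also shows that $(\vol,D)$ is injective on the sum of the first two summands. This sum is all of $\cP(V)$ if $n\leq4$. For every $n$, it contains the classes of $(n-2)$-fold cylinders, by Theorem \ref{thm:jt}. With Lemma \ref{lem:zylev}, we obtain the sufficiency in Theorems \ref{thm:main} and \ref{thm:cylinders}. The necessity follows from Proposition \ref{prop:invariant}.
\end{proof}

\begin{Corollary}
The orthogonal product with a spacelike unit segment induces an isomorphism $\cP(\R^{2,1})\to\cP(\R^{3,1})$. The orthogonal product with a timelike unit segment induces an injection of the Euclidean group $\cP(\R^3)$ into $\cP(\R^{3,1})$.
\end{Corollary}

\begin{proof}
By \eqref{eq:prism}, both maps preserve volume and Dehn invariant. The first claim follows from Theorem \ref{thm:sequence}. The second follows from Sydler's theorem \cite{sydler}, since the classical Dehn invariant becomes the component in $\cA_+$.
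\end{proof}

\noindent{\bf Example.} Let $P\subset\R^{2,1}$ be a tetrahedron with four lightlike facets; such tetrahedra are studied in \cite{ms}. Scale the null normals so that $u_0+u_1+u_2+u_3=0$, and put $c_{ij}=Q(u_i,u_j)\neq0$. All six edges have type $h$, and they have the same measure $|F_{ij}|=\kappa>0$. The edge $F_{ij}$ has length $\kappa|c_{ij}|$ and angle $\sgn(c_{ij})\log|2c_{ij}|$.

Opposite edges have equal $c_{ij}$, and $c_{01}+c_{02}+c_{03}=0$. So, in some order, the three numbers $2c_{0j}$ are $sx$, $s(1-x)$ and $-s$, with $s\neq0$ and $0<x<1$. With $\R$ acting on the first tensor factor, we get
\[
D(P)=\kappa s\,\big(x\otimes\log x+(1-x)\otimes\log(1-x)\big)\in\cA_h.
\]
The expression in parentheses is the entropy symbol from the theory of the infinitesimal dilogarithm \cite{cath96,kontsevich}. Multiplication $\R\otimes\R\to\R$ sends it to $x\log x+(1-x)\log(1-x)<0$. Hence a tetrahedron with lightlike facets is never equidecomposable with a box.

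\end{document}
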